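\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}

\newcommand\qed{\hfill$\square$\medskip}
\newcommand\proof{\noindent{\bf Proof. }}
\newcommand\End{\mathop{\rm End}\nolimits}
\newcommand\ind{\mathop{\rm index}\nolimits}
\newcommand\re{\mathop{\rm Re}\nolimits}
\def\N{{\bf N}}
\def\Ka{{\cal K}}
\def\Fa{{\cal F}}
\def\Ga{{\cal G}}
\def\Sa{{\cal S}}
\def\Ua{{\cal U}}
\def\Za{{\cal Z}}
\def\Oa{{\cal O}}
\def\eps{\varepsilon}

\title{On Invertible and Fredholm Operators without Adjoints\\
over C*-algebras and Kuiper's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that the group of all invertible operators on the Hilbert
module $l_2(A)$, with no requirement that adjoints exist, is contractible in
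the norm topology if $A$ is a von Neumann algebra, a unital purely infinite
simple $C^*$--algebra, or a unital simple $\Za$--stable $C^*$--algebra.
Several wider classes are covered as well. Over all these algebras the
Fredholm operators, again taken without adjoints, form a classifying space
for $K$--theory.

For a commutative algebra $C(X)$ with $X$ metrizable, the criterion used in
the proof holds exactly when $X$ is weakly infinite dimensional. For an
arbitrary unital algebra the problem of contractibility remains open.
\end{abstract}

\section{Introduction}

In the paper \cite{Ku} N.~Kuiper proved that the invertible operators on an
infinite dimensional Hilbert space form a contractible group. A bounded
operator on the Hilbert module $l_2(A)$ over a $C^*$--algebra $A$ need not
have an adjoint, so for modules this theorem has two versions. For adjointable
operators it holds over every $\sigma$--unital algebra \cite{Mi,CH}. Whether
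the group $GL(l_2(A))$ of \emph{all} invertible operators is contractible for
a unital algebra $A$ is an open problem, see \cite{Tr} and
\cite[Chapter 7]{MT}.

To our knowledge, the strongest positive results are those of E.~Troitsky
\cite{Tr}. They include subalgebras of the algebra of compact operators and
algebras of functions on finite dimensional manifolds. His method needs
vectors on which a given functional $l_2(A)\to A$ nearly vanishes. Over a
properly infinite algebra there are functionals which preserve the inner
product. Hence the method does not apply to the algebra of all operators on a
Hilbert space, or to the Cuntz algebras.

A.~Irmatov and A.~Mishchenko \cite{IM} showed how to do without adjoints in
Fredholm theory. They estimate the tail of an operator on one side only, and
use this estimate to find an invertible corner of a block matrix. Elimination
of that corner then takes the place of an orthogonal decomposition. Their
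paper does not consider the topology of the group $GL(l_2(A))$.

We study this group, and solve the problem for all von Neumann
algebras, all unital purely infinite simple algebras and all unital simple
$\Za$--stable algebras. The full list is given in Corollary \ref{main}. An elementary case of the
one-sided estimate controls one half of a certain infinite matrix. The main
new step is to control the other half when no functional is small: we choose
the rows together with the columns, and bound each row through a hierarchy of
auxiliary functionals (Theorem \ref{comp}). As a consequence we obtain the
Atiyah--J\"anich theorem for the Fredholm operators of \cite{IM} over these
algebras.

We do not solve the problem for every unital algebra. In the last section we
determine the compact metric spaces to which our criterion applies, and show
that it fails for the Hilbert cube.

\section{A Notion of Separating $C^*$--algebra}

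Let $A$ be a unital $C^*$--algebra. We regard $H=l_2(A)$ as a right module
with the inner product $\langle x,y\rangle=\sum x_k^*y_k$ and the standard
basis $e_1,e_2,\ldots$. Let $p_n$ be the projection onto the first $n$
coordinates, and let $q_n=1-p_n$. An \emph{operator} is a bounded $A$--linear
map $H\to H$, and a \emph{functional} is a bounded $A$--linear map $H\to A$.
The operators form a Banach algebra $\End(H)$ with the group of invertible
elements $GL(H)$. For $y\in H$ we denote the functional
$\langle y,\cdot\,\rangle$ by $y^*$.

Every bounded module map satisfies
$\langle Fx,Fx\rangle\le\|F\|^2\langle x,x\rangle$, see \cite{Pa}. Hence a
countable direct sum of uniformly bounded operators is bounded, and its norm
is the supremum of their norms. We shall also use the elementary estimates
$$
\|F\|\le\sum_j\|e_j^*F\|\le\sum_{j,k}\|\langle e_j,Fe_k\rangle\|,
\qquad
\|g\|=\sup_N\|(g(e_1),\ldots,g(e_N))\|
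$$
for an operator $F$ and a functional $g$.

Let $\Ka$ be the closure of the ideal of operators which factor through
finitely generated Hilbert modules.

\begin{thm}\label{tail} {\rm \cite[Theorem 2]{IM}}
An operator $K$ belongs to $\Ka$ if and only if $\|q_mK\|\to0$ as
$m\to\infty$.
\end{thm}

In particular, for every operator $F$ and every $n$,
\begin{equation}\label{one}
\lim_{m\to\infty}\|q_mFp_n\|=0 .
\end{equation}
There is no such estimate for $p_nFq_m$.

\medskip\noindent
{\bf Example.} Suppose that $A$ contains isometries $s_1,s_2,\ldots$ with
orthogonal ranges. The functional $g(x)=\sum s_kx_k$ satisfies
$g(x)^*g(x)=\langle x,x\rangle$. Thus the operator $Fx=e_1g(x)$ belongs to
$\Ka$, but $p_1F$ is isometric on every submodule of $H$.
\medskip

We call $y\in H$ a \emph{unit vector} if $\langle y,y\rangle=1$. If
$y_1,y_2,\ldots$ are unit vectors with finite pairwise disjoint supports, then
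$Ye_k=y_k$ defines an isometry with the adjoint
$Y^*x=(\langle y_k,x\rangle)_k$. We call $Y$ a \emph{block isometry}. A product
of block isometries is a block isometry. Since $\|gY\|\le\|g\|$, every
functional $g$ satisfies
\begin{equation}\label{bessel}
\sum_{k=1}^N g(y_k)g(y_k)^*\le\|g\|^2\qquad\mbox{for all }N .
\end{equation}

\begin{df}\label{sep}
The algebra $A$ is called separating if for every finite set
$\Sa\subset\End(H)$ and every $\eps>0$ there are adjointable isometries
$V,W\in\End(H)$ such that
$$
\|W^*FV\|\le\eps\qquad\mbox{for all }F\in\Sa .
$$
\end{df}

A finite direct sum of separating algebras is clearly separating.

\section{Invertible Operators over a Separating Algebra}

The following lemma is an elimination of the kind used in
\cite[Section 3]{IM}. It replaces the rotations of the Hilbert space proof.

\begin{lm}\label{elim}
Let $W$ be an adjointable isometry, and let $J,L$ be operators such that
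$LJ=1$ and $\|W^*J\|\,\|L\|<1$. Then there are operators $E_t\in GL(H)$,
$-1\le t\le1$, which depend continuously on $(J,L,t)$ and satisfy
$$
E_0=1,\qquad E_1J=W,\qquad E_{-1}W=J .
$$
\end{lm}

\proof The Schur complement of the upper left corner in the matrix
$$
\left(\begin{array}{c}L\\ W^*\end{array}\right)
\left(\begin{array}{cc}J&W\end{array}\right)=
\left(\begin{array}{cc}1&LW\\ W^*J&1\end{array}\right)
$$
is $S=1-W^*JLW$. It is invertible by the assumption. Put
$$
M=L+(1-LW)S^{-1}W^*(1-JL).
$$
Then $MJ=1$ and $MW=LW+(1-LW)=1$. Hence the operator $(W-J)M$ has square
zero, and $E_t=1+t(W-J)M$ has the required properties.
\qed

\begin{thm}\label{kuiper}
If $A$ is separating, then $GL(H)$ is contractible in the norm topology.
\end{thm}

\proof Let $T:X\to GL(H)$ be a continuous map of a compact space. Choose
$C\ge1$ with $\|T(x)^{-1}\|\le C$ for all $x$, and put $\eps=1/(3C)$. Apply
Definition \ref{sep} to the identity together with a finite $\eps$--net in
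$T(X)$. We obtain isometries $V,W$ such that
$$
\|W^*V\|\le\eps,\qquad \|W^*T(x)V\|\le2\eps\quad\mbox{for all }x\in X .
$$
Lemma \ref{elim} with $J=T(x)V$, $L=V^*T(x)^{-1}$ gives operators $E_t(x)$.
The same lemma with $J=V$, $L=V^*$ gives operators $E_t'$. The map
$T_1=E'_{-1}E_1T$ is homotopic to $T$ and satisfies $T_1V=V$.

Let $N=(1-VV^*)H$. Both $T_1(x)$ and its inverse fix $VH$ pointwise. Therefore
$$
T_1(x)=\left(\begin{array}{cc}1&B(x)\\0&D(x)\end{array}\right):
VH\oplus N\longrightarrow VH\oplus N ,
$$
where $D(x)$ is invertible. A linear homotopy removes $B(x)$.

The rest is the last step of Kuiper's proof. The module $N$ is countably
generated, so the stabilization theorem \cite{Ka} gives
$VH\cong H\cong(N\oplus N\oplus\cdots)\oplus H$. Our map now has the form
$D\oplus1\oplus1\oplus\cdots$ on a sum of copies of $N$, and it is the
identity on the remaining summand. Let $R_t$ be the scalar rotation of
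$N\oplus N$ through the angle $t$. The path
$$
(D\oplus1)\,R_t\,(D^{-1}\oplus1)\,R_{-t},\qquad 0\le t\le\pi/2,
$$
joins $1\oplus1$ to $D\oplus D^{-1}$. Use it, with $D^{-1}$ in place of $D$,
on the pairs of summands $(2,3),(4,5),\ldots$. This gives
$D\oplus D^{-1}\oplus D\oplus\cdots$. Then use it backwards on the pairs
$(1,2),(3,4),\ldots$. This gives the identity. Both homotopies are norm
continuous, because the norm of a direct sum is the supremum of the norms.

Thus $GL(H)$ is connected and all its homotopy groups vanish. It is an open
subset of a Banach space, hence it is contractible \cite{Pal}.
\qed

\section{Three Classes of Separating Algebras}

We begin with the algebras over which small values of functionals exist. The
argument in this case is essentially that of \cite{Tr}. We include it because
it is needed for finite von Neumann algebras and in Section 6.

\begin{df}\label{wfr}
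The algebra $A$ has weakly finite rank if for every sequence $a_k\in A$ and
all numbers $\eps_k>0$ there are $N$ and $a_1',\ldots,a_N'\in A$ such that
$\|a_k-a_k'\|<\eps_k$ and $a_1'A+\cdots+a_N'A=A$.
\end{df}

Every algebra of finite topological stable rank \cite{Ri} has this property.

\begin{thm}\label{finite}
An algebra of weakly finite rank is separating.
\end{thm}

\proof Let $g$ be a functional, $n\in\N$ and $\eps>0$. Apply Definition
\ref{wfr} to $a_k=g(e_{n+k})$ and $\eps_k=2^{-k}\eps$, and write
$\sum_{k\le N}a_k'z_k=1$. Let $g'$ be obtained from $g$ by replacing $a_k$
with $a_k'$ for $k\le N$. Then $\|g-g'\|\le\eps$, and $g'$ vanishes on the
vector
$$
x=e_{n+N+1}-\sum_{k\le N}e_{n+k}z_ka_{N+1}.
$$
Since $\langle x,x\rangle\ge1$, we obtain a finitely supported unit vector
$y=x\langle x,x\rangle^{-1/2}\in q_nH$ with $\|g(y)\|\le\eps$.

Repeating this with summable errors, we find a block isometry $Y$ with
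$\|gY\|\le\eps$. Given functionals $g_1,\ldots,g_r$, choose such an isometry
$Y_1$ for $g_1$, then $Y_2$ for $g_2Y_1$, and so on. The columns of
$Y_1\cdots Y_r$ are unit vectors, supported arbitrarily far out, on which all
$g_i$ have norm at most $\eps$.

Now let $\Sa$ and $\eps$ be given. We choose unit vectors
$v_1,w_1,v_2,w_2,\ldots$ with finite disjoint supports so that
$$
\|\langle w_j,Fv_k\rangle\|\le2^{-j-k}\eps\qquad(F\in\Sa).
$$
When $v_k$ is chosen, the conditions with $j<k$ concern finitely many
functionals $w_j^*F$, so they can be met by the previous paragraph. When
$w_j$ is chosen, the conditions with $k\le j$ are met by any basis vector of
large index, by (\ref{one}). Put $Ve_k=v_k$ and $We_k=w_k$.
\qed

For the second class we use the Cuntz comparison of positive matrices over
$A$. Recall that $[a]\le[b]$ means that $z_n^*bz_n\to a$ for some matrices
$z_n$, and that $[a]+[b]=[a\oplus b]$. We have $[G^*G]=[GG^*]$ and
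$[a+b]\le[a]+[b]$.

\begin{df}\label{bc}
The algebra $A$ has bounded comparison if there is an integer $\rho\ge1$ with
the following property: if $c$ is a positive matrix over $A$ and
$K\rho[1]\le K[c]$ for some integer $K\ge1$, then $[1]\le[c]$.
\end{df}

This is a weak form of finiteness of the radius of comparison \cite{BRTTW}.
A purely infinite algebra has bounded comparison with $\rho=1$, because there
$2[c]\le[c]$ for all $c$, see \cite{KR}. If $A$ is $\Za$--stable, that is,
absorbs the Jiang--Su algebra tensorially, then $(K+1)[a]\le K[c]$ implies
$[a]\le[c]$ by \cite{Ro}. In this case one can take $\rho=2$.

Suppose that $A$ has bounded comparison, and that only finitely many maximal
ideals $I_1,\ldots,I_s$ have a quotient which is not stably finite. Choose a
state $\varphi_j$ which vanishes on $I_j$, and put
$\varphi=\varphi_1+\cdots+\varphi_s$ (so $\varphi=0$ if $s=0$). Fix a free
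ultrafilter $\Ua$ on $\N$. For a functional $g$ define
$$
|g|^2=\lim_{n\to\Ua}\varphi\big(g(e_n)^*g(e_n)\big).
$$
This seminorm may be much smaller than the norm. For an operator $F$ we have
\begin{equation}\label{rows}
\sum_l|e_l^*F|^2\le\|\varphi\|\,\|F\|^2 ,
\end{equation}
and for the columns $y_i$ of a block isometry the inequality (\ref{bessel})
gives
\begin{equation}\label{derived}
\sum_i|g(y_i)^*g|^2\le\|g\|^2\,|g|^2 .
\end{equation}
Here $g(y_i)^*g$ is the functional $x\mapsto g(y_i)^*g(x)$.

\begin{lm}\label{vector}
Under these assumptions, let $g_1,\ldots,g_r$ be functionals with
$\sum|g_i|^2<1$. Then for every $n$ there is a finitely supported unit vector
$y\in q_nH$ such that $\|g_i(y)\|\le1$ for all $i$.
\end{lm}

\proof We may assume that $r\ge1$. Choose $l>n$ such that
$\varphi\big(\sum_ig_i(e_l)^*g_i(e_l)\big)<1$. Put $N=r+2\rho$, and let $G$ be
the $r\times N$ matrix with the entries $G_{ik}=g_i(e_{l+k-1})$. Let $b=G^*G$
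and $c=(1-b)_+$. Then $\varphi(b_{11})<1$. Since $b+c\ge1$,
\begin{equation}\label{rank}
(r+2\rho)[1]\le[b]+[c]\le r[1]+[c].
\end{equation}

We claim that $c$ is full. Otherwise its entries lie in a maximal ideal $I$,
and $b\ge1$ modulo $I$. If $I=I_j$, this gives $\varphi_j(b_{11})\ge1$, which
is false. For any other $I$, the matrix $Gb^{-1/2}$ over $A/I$ is an isometry
of size $r\times N$ with $N>r$. This contradicts the stable finiteness of
$A/I$.

Hence $[1]\le m[c]$ for some $m\ge1$. Induction on $k$ in (\ref{rank}) gives
$(r+2\rho k)[1]\le r[1]+k[c]$. For $k=rm$ we obtain $2k\rho[1]\le2k[c]$, and
therefore $[1]\le[c]$. So there is a column $z\in A^N$ for which $z^*cz$ is
invertible, and we can normalize it so that $z^*cz=1$.

Put $y=c^{1/2}z$, placed in the coordinates $l,\ldots,l+N-1$. It is a unit
vector. Since $c^{1/2}bc^{1/2}\le c$, we have
$\sum_ig_i(y)^*g_i(y)=y^*by\le1$.
\qed

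The lemma bounds single values of a functional. To bound its norm on an
infinite sequence of vectors, we also have to keep these values almost
orthogonal. This is the purpose of the auxiliary functionals in the next
proof.

\begin{thm}\label{comp}
Suppose that $A$ has bounded comparison and that all but finitely many of its
maximal ideals have stably finite quotients. Then $A$ is separating.
\end{thm}

\proof Let $\Sa$ and $\eps$ be given. We construct unit vectors $v_k,w_k$ with
finite disjoint supports, and finite sets of functionals
$\emptyset=\Ga_0\subset\Ga_1\subset\cdots$, where
\begin{equation}\label{sets}
\Ga_k=\Ga_{k-1}\cup\{2^{k+1}g(v_k)^*g:\ g\in\Ga_{k-1}\}
\cup\{2^{k+2}\eps^{-1}w_k^*F:\ F\in\Sa\}.
\end{equation}
They will satisfy three conditions:
\begin{itemize}
\item[(a)] $\sum_{g\in\Ga_k}|g|^2<1$;
\item[(b)] $\|g(v_k)\|\le1$ for all $g\in\Ga_{k-1}$;
\item[(c)] $\|w_k^*Fp_n\|\le2^{-k-1}\eps$ for all $F\in\Sa$, where $n$ is the
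largest index in the supports of $v_1,\ldots,v_k$.
\end{itemize}

Suppose that $k-1$ steps have been made. By (a) and Lemma \ref{vector} there
are unit vectors $y_1,y_2,\ldots$ with finite disjoint supports, lying beyond
all the supports used so far, such that $\|g(y_i)\|\le1$ for $g\in\Ga_{k-1}$.
By (\ref{derived}), $|g(y_i)^*g|\to0$ as $i\to\infty$. By (\ref{rows}),
$|e_l^*F|\to0$ as $l\to\infty$. Take $v_k=y_i$ with $i$ large, and then
$w_k=e_l$ with $l$ large. The new members of (\ref{sets}) then have
arbitrarily small seminorms, so (a) is preserved. Condition (b) holds by the
choice of the vectors $y_i$, and (c) holds by (\ref{one}).

Fix $N$. We assert that
\begin{equation}\label{claim}
\|(g(v_{k+1}),\ldots,g(v_N))\|\le2\qquad
\mbox{for all }k\le N\mbox{ and }g\in\Ga_k .
\end{equation}
We use downward induction on $k$. For $k=N$ the row is empty. Let $k<N$, and
denote the row in (\ref{claim}) by $R$. Write $R^*R=\Delta+U+U^*$, where
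$\Delta$ is diagonal and $U$ is strictly upper triangular. By (b),
$\|\Delta\|\le1$. For $k<l\le N$, the nonzero part of the row of $U$ with
index $l$ is
$$
\big(g(v_l)^*g(v_{l+1}),\ldots,g(v_l)^*g(v_N)\big)
=2^{-l-1}\big(g'(v_{l+1}),\ldots,g'(v_N)\big),
$$
where $g'=2^{l+1}g(v_l)^*g$ belongs to $\Ga_l$. By the induction hypothesis
this row has norm at most $2^{-l}$. Hence $\|U\|\le1$ and $\|R\|^2\le3$, which
proves (\ref{claim}).

Put $Ve_k=v_k$ and $We_k=w_k$, and let $F\in\Sa$. Applying (\ref{claim}) to
$2^{k+2}\eps^{-1}w_k^*F$ for all $N$, we get
$\|w_k^*FVq_k\|\le2^{-k-1}\eps$. Condition (c) gives the same bound for
$w_k^*FVp_k$. Therefore
$$
\|W^*FV\|\le\sum_k\|w_k^*FV\|\le\eps .
$$
\qed

A von Neumann algebra may have infinitely many purely infinite simple
quotients, so it needs a different argument. Here we can form infinite sums
inside a single matrix entry. Infinite multiplicity is used for a similar
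purpose in the work of K.~Davidson and J.~Orr on nest algebras \cite{DO}. The
first part of the next proof is a form of the noncommutative Egorov argument
\cite{Sa}, and the second part follows \cite{CH}.

\begin{lm}\label{sums}
Let $A$ be either a properly infinite von Neumann algebra, or the algebra of
adjointable operators on $l_2(B)$ for a $\sigma$--unital $C^*$--algebra $B$.
Suppose that finite sets $X_{jk}\subset A$ and numbers $\eps_{jk}>0$ are given
for all $j\ne k$ in $\N$. Then there are isometries $u_1,u_2,\ldots\in A$ such
that
\begin{equation}\label{iso}
\|u_j^*xu_k\|\le\eps_{jk}\qquad\mbox{for all }j\ne k\mbox{ and }x\in X_{jk}.
\end{equation}
\end{lm}

\proof We may assume that $X_{kj}=X_{jk}^*$ and $\eps_{kj}=\eps_{jk}$.

Let $A$ be a properly infinite von Neumann algebra. Choose isometries
$s_1,s_2,\ldots\in A$ with orthogonal ranges, and replace $A$ by the von
Neumann subalgebra generated by them and by the sets $X_{jk}$. Its normal
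cyclic representations act on separable spaces. So it is a direct product of
algebras with faithful normal states, and it is enough to treat one of these
algebras. Thus we assume that $A$ has a faithful normal state $\omega$.

Choose a map $\kappa:\N\to\N$ which takes every value infinitely often. We
shall select indices $i_1<i_2<\cdots$, and write $\sigma_t=s_{i_t}$. For
$t<t'$ with $\kappa(t)\ne\kappa(t')$ put
$$
\delta_{tt'}=2^{-t-t'-1}\eps_{\kappa(t)\kappa(t')},\qquad
b_{tt'}=\delta_{tt'}^{-2}\sum_{x\in X_{\kappa(t)\kappa(t')}}
\sigma_t^*x\sigma_{t'}\sigma_{t'}^*x^*\sigma_t .
$$
If $\kappa(t)=\kappa(t')$, put $b_{tt'}=0$. The projections $s_is_i^*$ tend to
zero $\sigma$--weakly. Hence the indices can be selected one after another so
that $\omega(b_{tt'})\le2^{-t'}$ for all $t<t'$.

Let $z_t$ be the limit of the decreasing sequence
$\big(1+\sum_{t<t'\le n}b_{tt'}\big)^{-1}$, and let $r_t$ be its spectral
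projection for the interval $[1/2,1]$. Since $1-(1+b)^{-1}\le b$ for $b\ge0$,
$$
\omega(1-r_t)\le2\,\omega(1-z_t)\le2^{1-t}.
$$
So $r_t\to1$ $\sigma$--strongly. From $z_t\le(1+b_{tt'})^{-1}$ we get
$z_t^{1/2}b_{tt'}z_t^{1/2}\le1$, and then $r_tb_{tt'}r_t\le2$. Thus
$$
\|r_t\sigma_t^*x\sigma_{t'}\|\le2^{-t-t'}\eps_{\kappa(t)\kappa(t')}
\qquad(t<t',\ \kappa(t)\ne\kappa(t'),\ x\in X_{\kappa(t)\kappa(t')}).
$$
Consider the projections $P_k=\sum_{\kappa(t)=k}\sigma_tr_t\sigma_t^*$.
Summing the last inequalities and their adjoints, we obtain
$\|P_jxP_k\|\le\eps_{jk}$ for $x\in X_{jk}$.

It remains to show that $P_k$ is equivalent to $1$. Let $z$ be a nonzero
central projection. Then $zP_k\ne0$, because $zr_t\to z$. If $zP_k$ were
finite, there would be a normal trace $\tau$ on $A_+$ with
$0<\tau(zP_k)<\infty$. Then $\tau(zr_t)\to0$ as $t\to\infty$ with
$\kappa(t)=k$. Lower semicontinuity of $\tau$ would give $\tau(z)=0$, a
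contradiction. So $P_k$ is properly infinite and has central support $1$. In a
countably decomposable algebra two properly infinite projections with the
same central support are equivalent \cite[Section 6.3]{KaRi}. Take for $u_k$
an isometry with the range projection $P_k$.

Now let $A$ be the algebra of adjointable operators on $l_2(B)$. Choose
positive elements $a_n\in B$ such that $\sum a_n^2=1$ strictly. Given distinct
indices $i(k,m,n)\in\N$, let $u_k\xi$ be the vector which has $a_n\xi_m$ in
the coordinate $i(k,m,n)$ for all $m,n$, and zero elsewhere. Each $u_k$ is an
adjointable isometry. If $x_{ii'}$ are the matrix entries of $x\in A$, then
$$
\|u_j^*xu_k\|\le\sum_{m,n,m',n'}\|a_n\,x_{i(j,m,n),\,i(k,m',n')}\,a_{n'}\|.
$$
Since $x$ is adjointable, $\|a_nx_{ii'}a_{n'}\|$ tends to zero when one of the
indices $i,i'$ is fixed and the other tends to infinity. Enumerate the triples
$(k,m,n)$ and select their indices one after another. Each step involves
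finitely many terms, so the sums can be made smaller than $\eps_{jk}$.
\qed

\begin{thm}\label{wstar}
Every quotient of a von Neumann algebra by a norm closed ideal is separating.
The same holds for every quotient of the algebra of adjointable operators on
$l_2(B)$, where $B$ is $\sigma$--unital.
\end{thm}

\proof The conclusion of Lemma \ref{sums} passes to quotients, since the
finite sets $X_{jk}$ can be lifted. If it holds for $A$, take
$$
X_{jk}=\{\langle e_j,Fe_k\rangle:\ F\in\Sa\},\qquad \eps_{jk}=2^{-j-k}\eps,
$$
and put $Ve_k=e_{2k}u_{2k}$, $We_k=e_{2k-1}u_{2k-1}$. Then (\ref{iso}) gives
$\|W^*FV\|\le\eps$ for $F\in\Sa$.

A von Neumann algebra is the direct sum of a properly infinite algebra and a
finite one. In the finite summand every element is a unitary times a positive
element. Hence this summand and its quotients have stable rank one, and
Theorem \ref{finite} applies to them.
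\qed

Theorems \ref{kuiper}--\ref{wstar} together give the main result.

\begin{cor}\label{main}
The group $GL(l_2(A))$ of all invertible bounded module maps is contractible
in the norm topology for each of the following unital $C^*$--algebras $A$:
\begin{enumerate}
\item von Neumann algebras and their quotients;
\item purely infinite algebras and $\Za$--stable algebras with finitely many
maximal ideals, in particular all simple ones;
\item more generally, algebras with bounded comparison in which all but
finitely many maximal ideals have stably finite quotients;
\item multiplier algebras of stable $\sigma$--unital algebras, and their
quotients;
\item algebras of weakly finite rank, in particular those of finite stable
rank.
\end{enumerate}
\end{cor}

\section{Fredholm Operators over a Separating Algebra}

Following \cite{IM}, an operator is called Fredholm if it is invertible modulo
$\Ka$. It is shown in \cite[Section 3]{IM} that such an operator admits
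decompositions $M_1\oplus N_1$ of its domain and $M_2\oplus N_2$ of its target
in which it maps $M_1$ isomorphically onto $M_2$, while $N_1$ and $N_2$ are
finitely generated projective modules. Its index $[N_2]-[N_1]\in K_0(A)$ does
not depend on the decompositions. Denote the space of Fredholm operators with
the norm topology by $\Fa(H)$.

Let $X$ be a compact Hausdorff space and $A_X=C(X,A)$. A continuous map
$F:X\to\Fa(H)$ acts on the module $l_2(A_X)=C(X,H)$. By the Bartle--Graves
theorem there is a continuous map $G:X\to\End(H)$ such that $1-FG$ and $1-GF$
take values in $\Ka$. The convergence in Theorem \ref{tail} is uniform on
compact subsets of $\Ka$. Hence $F$ is Fredholm over $A_X$ and has an index in
$K_0(A_X)$.

For adjointable operators the next theorem is known over every unital algebra,
see \cite{Mi}. The proof follows the classical scheme.

\begin{thm}\label{aj}
If $A$ is separating, in particular if it is listed in Corollary \ref{main},
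then for every compact Hausdorff space $X$ the index defines a bijection
$$
\ind:[X,\Fa(H)]\longrightarrow K_0(C(X,A)),
$$
where the left side is the set of homotopy classes.
\end{thm}

\proof A homotopy is a Fredholm operator over $A_{X\times[0,1]}$, and its
decompositions restrict to both ends. So the index is homotopy invariant. It
is additive for direct sums. It is also additive for products, since a
rotation joins $F_1F_2\oplus1$ to $F_1\oplus F_2$. If $p\in M_n(A_X)$ is a
projection, the operator
$$
(x_1,x_2,\ldots)\mapsto\big((1-p)x_1,\ (1-p)x_2+px_1,\ (1-p)x_3+px_2,\ldots\big)
$$
on $A_X^n\oplus A_X^n\oplus\cdots$ has index $[p]$, and its adjoint has index
$-[p]$. Hence the index is surjective.

Suppose that $\ind F=0$. For all large $n$ we have $\|q_n(1-FG)\|\le1/2$, so
$q_nFGq_n$ is invertible on $q_nl_2(A_X)$. Put
$$
R=Gq_n(q_nFGq_n)^{-1},\qquad e=1-Rq_nF .
$$
Then $e$ is a norm continuous family of idempotents with the range
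$N=\ker q_nF$. The equality $e=(1-GF)e+Gp_nFe$ shows that it takes values in
$\Ka$. Choose $m$ with $\|eq_me\|<1$, and put $\alpha=(1-eq_me)^{-1}ep_m$.
Then $\alpha$ maps $A_X^m$ into $N$, and $e=\alpha p_me$. In particular, $N$
is finitely generated.

Let $M_1$ be the range of $R$. The decompositions $M_1\oplus N$ and
$FM_1\oplus A_X^n$ give $\ind F=[A_X^n]-[N]$. Replacing $n$ by $n+k$ replaces
$N$ by a module isomorphic to $N\oplus A_X^k$. So we may assume that there is
an isomorphism $u:N\to A_X^n$. The family $ue=(u\alpha)p_me$ is norm
continuous, because $u\alpha$ is a finite matrix over $A_X$. The operator
$q_nF+ue$ is invertible, and it differs from $F$ by a family with values in
$\Ka$. A linear homotopy therefore joins $F$ to a map into $GL(H)$, and
Theorem \ref{kuiper} joins that map to the identity.

Finally, let $F_1$ and $F_2$ have equal indices, and let $G_2$ be a continuous
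inverse of $F_2$ modulo $\Ka$. Then $F_1G_2\simeq1$, whence
$F_1\simeq F_1G_2F_2\simeq F_2$.
\qed

\section{Separation over Commutative $C^*$--algebras}

Let $X$ be a compact metric space. The operators on $l_2(C(X))$ are the
strongly continuous families of operators on the Hilbert space $l_2$, see
\cite[Section 4]{IM}. The space $X$ is called \emph{weakly infinite
dimensional} if for every sequence of pairs $(C_n,D_n)$ of disjoint closed
subsets there are partitions $L_n$ between $C_n$ and $D_n$ with empty
intersection \cite{En}. All finite dimensional and all countable dimensional
compact metric spaces have this property. The Hilbert cube does not.

The obstruction in the next proof is of the same kind as in the nontrivial
field of Hilbert spaces of J.~Dixmier and A.~Douady \cite{DD}.

\begin{thm}\label{comm}
For a compact metric space $X$ the following conditions are equivalent:
\begin{enumerate}
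\item $X$ is weakly infinite dimensional;
\item $C(X)$ has weakly finite rank;
\item $C(X)$ is separating.
\end{enumerate}
Under these conditions $GL(l_2(C(X)))$ is contractible.
\end{thm}

\proof Assume the first condition, and let $a_n$ and $\eps_n$ be given. Choose
partitions $L_n$ with empty intersection between the sets
$C_n=\{\re a_n\le-\eps_n/2\}$ and $D_n=\{\re a_n\ge\eps_n/2\}$. There are
continuous functions $h_n:X\to[-1,1]$ which equal $-1$ on $C_n$, equal $1$ on
$D_n$, and vanish exactly on $L_n$. Let $a_n'$ have the same imaginary part as
$a_n$ and the real part $h_n\max(|\re a_n|,\eps_n/2)$. Then
$\|a_n-a_n'\|<\eps_n$. By compactness, finitely many of the functions $a_n'$
have no common zero. This proves the second condition, and the third follows
from Theorem \ref{finite}.

Now suppose that the first condition fails for a sequence $(C_n,D_n)$. Choose
a continuous map $\pi:X\to[-1,1]^{\N}$ with $\pi_n=-1$ on $C_n$ and $\pi_n=1$
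on $D_n$. For any continuous map $\psi:X\to[-1,1]^{\N}$ and any
$0<\lambda<1$, the zero sets of the functions $\pi_n-\lambda\psi_n$ are
partitions between $C_n$ and $D_n$. So they have a common point. Letting
$\lambda\to1$, we see that $\pi$ and $\psi$ coincide at some point.

Let $Q$ be the set of strictly upper triangular contractions on $l_2$, with
the topology of entrywise convergence. On $Q$ this is the strong topology,
because each column varies in a fixed finite dimensional space. The set $Q$ is
convex, compact and infinite dimensional. By Keller's theorem \cite{BP} it is
homeomorphic to $[-1,1]^{\N}$. Hence there is a continuous map $F:X\to Q$
which coincides somewhere with every continuous map $X\to Q$. We regard $F$ as
an operator on $l_2(C(X))$.

Let $V,W$ be adjointable isometries, $0<\eta<1$ and $w=We_1$. Choose $n$ with
$\|q_nw\|\le\eta$. By (\ref{one}), $\|p_nVq_m\|=\|q_mV^*p_n\|\to0$. So some
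column $v=Ve_k$ satisfies $\|p_nv\|\le\eta$. The rank one operators
$$
\Phi(x)=p_nw(x)\,\langle q_nv(x),\cdot\,\rangle
$$
define a continuous map $X\to Q$. At a point where $F(x)=\Phi(x)$ we have
$$
\langle w(x),F(x)v(x)\rangle=\|p_nw(x)\|^2\,\|q_nv(x)\|^2\ge(1-\eta^2)^2 .
$$
Thus $\|W^*FV\|=1$ for all $V$ and $W$, and $C(X)$ is not separating.

The last assertion follows from Theorem \ref{kuiper}.
\qed

The following example shows that the condition on maximal ideals in Theorem
\ref{comp} cannot be omitted.

\medskip\noindent
{\bf Example.} Let $A=C(\N\cup\{\infty\},\Oa_2)$, where $\Oa_2$ is the Cuntz
algebra. This algebra is $\Za$--stable, so it has bounded comparison. Choose
isometries $s_k\in\Oa_2$ with orthogonal ranges, and a sequence $\xi_m$ of
unit vectors in $l_2(\Oa_2)$ such that each of its tails is dense among the
unit vectors. Put
$$
F(m)y=\xi_m\sum_{k>m}s_ky_k,\qquad F(\infty)=0 .
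$$
Since $\|F(m)y\|=\|q_my\|$, this family defines an operator of norm one on
$l_2(A)$. Let $V,W$ be adjointable isometries, $w=We_1$ and $0<\eta<1$. Choose
$m$ with $\|w(m)-\xi_m\|\le\eta$, and then a column $v$ of $V$ with
$\|p_mv\|\le\eta$. Then $\|\langle w(m),F(m)v(m)\rangle\|\ge(1-\eta)^2$. Hence
$\|W^*FV\|=1$, and $A$ is not separating.
\medskip

Separation is only a sufficient condition, and these two obstructions do not
show that any group $GL(l_2(A))$ fails to be contractible. They do show that a
proof for all unital algebras would need an idea beyond Definition \ref{sep}.
In particular, we do not know whether $GL(l_2(C(X)))$ is connected when $X$ is
the Hilbert cube.

\end{document}
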